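\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Asymptotically optimal clique immersions in graphs with independence number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustamante, Quiroz, Stein and Zamora conjectured that every graph with $n$ vertices and independence number $\alpha$ contains an immersion of $K_{\lceil n/\alpha\rceil}$. The case $\alpha=2$ was settled recently by Dahlke. For $\alpha=3$, the best bound in the literature is a clique on about $n/3.54$ vertices.

We prove the conjecture asymptotically for $\alpha=3$: every such graph contains an immersion of a clique on $(\frac13-o(1))n$ vertices. The constant $\frac13$ is best possible, and all paths of our immersion have odd length.

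We also show that every graph $G$ with independence number $2$ contains an odd immersion of a clique on $(1-o(1))\chi(G)$ vertices. This confirms a conjecture of Churchley asymptotically for these graphs.
\end{abstract}

\section{Introduction}

A graph $G$ contains an \emph{immersion} of $K_t$ if it has $t$ \emph{branch vertices} and pairwise edge-disjoint paths, one joining each two of them. The immersion is \emph{odd} if all these paths have odd length, and \emph{strong} if none of them has a branch vertex in its interior. Lescure and Meyniel~\cite{LM} proposed the following analogue of Hadwiger's conjecture for strong immersions. In the form given here it is due to Abu-Khzam and Langston~\cite{AKL}.

\begin{conjecture}[\cite{AKL,LM}]\label{chi}
Every graph $G$ contains an immersion of $K_{\chi(G)}$.
\end{conjecture}

This is known when $\chi(G)\le 7$~\cite{DKMO,LM}. After linear bounds had been found in~\cite{Detal,DY}, Gauthier, Le and Wollan~\cite{GLW} showed that $G$ always contains an immersion of a clique on $\lceil(\chi(G)-4)/3.54\rceil$ vertices.

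No colour class has more than $\alpha(G)$ vertices. Hence Conjecture~\ref{chi} implies the next conjecture, which was posed by Vergara~\cite{V} for $\alpha(G)=2$ and by Bustamante, Quiroz, Stein and Zamora~\cite{BQSZ} in general.

\begin{conjecture}[\cite{BQSZ}]\label{alpha}
Every $n$-vertex graph $G$ contains an immersion of $K_{\lceil n/\alpha(G)\rceil}$.
\end{conjecture}

The case $\alpha(G)=2$ was resolved in 2026. This stands in contrast with minors, where a counterexample to Hadwiger's conjecture with independence number $2$ has been announced~\cite{OAI}.

\begin{theorem}[Dahlke~\cite{Da}]\label{dahlke}
Every graph $G$ with $\alpha(G)\le 2$ contains an immersion of $K_{\chi(G)}$.
\end{theorem}

Deng and Wu~\cite{DW} showed that this immersion can be made strong. For larger independence number, the known bounds miss Conjecture~\ref{alpha} by a constant factor. The clique found in~\cite{BQSZ} has about $n/(2.25\alpha-f(\alpha))$ vertices, where $f(3)=2.25$. Bustamante~\cite{B} lowered the denominator to $2\alpha-\frac32$ for strong odd immersions, and to $2\alpha-2$ when parity is ignored. For $\alpha=3$, these results give about $n/4.5$ branch vertices for odd immersions and $n/4$ in general, while the colouring bound of~\cite{GLW} gives about $n/3.54$.

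Our main result determines the correct constant for $\alpha=3$, the first open case of Conjecture~\ref{alpha}.

\begin{theorem}\label{three}
For every $\varepsilon>0$ there is an $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\alpha(G)\le3$ contains an odd immersion of a clique on at least $(\frac13-\varepsilon)n$ vertices.
\end{theorem}

Three disjoint cliques of equal size show that $\frac13$ cannot be improved.

Churchley~\cite{C} conjectured that Conjecture~\ref{chi} remains true when all connections are required to be odd. This is open even for $\alpha(G)=2$, since the constructions in~\cite{Da,DW} use paths of length two. For these graphs, Echeverr\'ia and McDonald~\cite{EM} found a strong odd immersion of a clique on about $\frac23\chi(G)$ vertices, and Bustamante~\cite{B} raised the constant to $\frac45$. On the way to Theorem~\ref{three} we obtain the optimal constant for odd immersions.

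\begin{theorem}\label{two}
For every $\varepsilon>0$ there is an $n_0$ such that every graph $G$ on at least $n_0$ vertices with $\alpha(G)\le2$ contains an odd immersion of a clique on at least $(1-\varepsilon)\chi(G)$ vertices.
\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{alpha} in full. Our bounds have an $o(n)$ error term, our immersions need not be strong, and we obtain nothing new for $\alpha\ge4$. What makes $\alpha=3$ tractable is that every split of an independent triple has a single vertex on one side, and the private neighbours of that vertex form a clique.
\end{remark}

From~\cite{BQSZ} we take the idea of joining a vertex of an independent set $J$ to other branch vertices by paths that alternate between $J$ and its complement, and of finding these paths with Menger's theorem. In~\cite{BQSZ,B} the other branch vertices come from induction, so that there is no control over their position. Here all branch vertices are chosen at once, inside a \emph{smallest} set $S$ that meets every independent set of maximum weight. A small cut would yield a smaller such set. We treat the colour classes that meet $S$ once differently from those that meet it more often. A similar distinction, with a neighbourhood in place of $S$, is used in~\cite{GLW,Da}. Our paths are first found fractionally and then rounded, in the spirit of Haxell and R\"odl~\cite{HR}. Theorem~\ref{dahlke} is not used.

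The paper is organised as follows. Section~\ref{secround} introduces routings, a fractional version of odd immersions, and shows how to round them. Section~\ref{seccuts} contains the core of the argument, the construction of a routing in Lemma~\ref{main}. Theorems~\ref{three} and~\ref{two} are deduced in Section~\ref{secproof}.

\section{Routings and blow-ups}\label{secround}

All graphs are finite and simple. For a graph $H$ and a positive integer $q$, the \emph{blow-up} $H^{(q)}$ arises by replacing each vertex with a clique on $q$ vertices and each edge with a complete bipartite graph. Note that $\alpha(H^{(q)})=\alpha(H)$. We write $\chi_f$ for the fractional chromatic number.

\subsection{Routings}

Let $x\colon V(H)\to\{0,\frac13,\frac12,1\}$. One should think of $x(v)$ as the proportion of the copies of $v$ in a large blow-up that will become branch vertices. We split each vertex $v$ into a \emph{branch cell} $v^+$ of mass $m(v^+)=x(v)$ and a cell $v^-$ of mass $m(v^-)=1-x(v)$, and we discard cells of mass zero. If only one cell of $v$ remains, we also denote it by $v$. In the \emph{cell graph} $H_x$, two cells are adjacent if their vertices are adjacent in $H$. The \emph{capacity} of a pair of cells is the product of their masses.

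Put $t=\sum_v x(v)$. A \emph{routing of order $t$} in $H$ consists of such a function $x$ and nonnegative weights on finitely many odd walks of $H_x$, each joining two distinct branch cells, such that
\begin{enumerate}[(R1)]
\item the \emph{load} of each edge, that is, the total weight of the walks traversing it counted with multiplicity, is at most its capacity;
\item the total weight of the walks joining two given branch cells is at most the capacity of that pair; and
\item the total weight of all walks is at least $(t^2-t)/2$.
\end{enumerate}

\subsection{Rounding}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{K}]\label{kahn}
For all $r$ and $\eta>0$ there is a $\delta>0$ such that the following holds. Suppose that a hypergraph with edges of size at most $r$ has a fractional matching of total weight $W$ in which, for any two distinct vertices, the edges containing both have total weight at most $\delta$. Then it has a matching of size at least $(1-\eta)W$.
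\end{theorem}

A \emph{$\Lambda$-linkage} of a vertex set $T$ is a family of edge-disjoint odd paths, joining distinct pairs of vertices of $T$, with two further properties. Each path has at most $\Lambda$ vertices. Moreover, for any vertices $u,w$, at most $\Lambda$ of the paths have $u$ as an end and $w$ as an inner vertex.

\begin{lemma}\label{round}
If $H$ has a routing of order $t\ge1$, then there is a $\Lambda$ such that for every sufficiently large multiple $N$ of $6$, some set $T$ of $tN$ vertices of $H^{(N)}$ has a $\Lambda$-linkage with at least $(t^2-t-1)N^2/2$ paths.
\end{lemma}

\begin{proof}
A walk of length at least $2|V(H_x)|$ visits some cell twice at even distance, so it can be shortened without changing its ends or its parity. We may therefore consider only routings whose walks are shorter than this. Among those with the given $x$, choose one that maximises the total weight of the walks of length one.

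We claim that for any adjacent branch cells $C,C'$, the one-edge walk $CC'$ has weight $m(C)m(C')$. If not, increase its weight by a small $\beta>0$. If this violates (R2), take weight $\beta$ off a longer walk $Q$ joining $C$ and $C'$. If (R1) now fails at $CC'$, take weight $\beta$ off a longer walk $W$ that traverses $CC'$; in this case $Q$, if chosen, does not traverse $CC'$. If both $Q$ and $W$ were chosen, put weight $\beta$ on the walk obtained from $W$ by replacing one traversal of $CC'$ with $Q$, shortened if necessary. The result is a routing that contradicts our choice. So no longer walk of positive weight joins two adjacent branch cells or traverses an edge between branch cells.

Divide the $N$ copies of each vertex among its cells, giving $m(C)N$ copies to the cell $C$, and identify each cell with its set of copies. Let $T$ be the union of the branch cells. All edges between adjacent branch cells are taken as paths of length one.

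For a walk $C_0\dots C_l$ with $l\ge3$ and weight $\omega>0$, give each path $v_0\dots v_l$ with $v_i\in C_i$ the weight $\omega N^2/\prod_i|C_i|$. These paths have total weight $\omega N^2-O(N)$. Now sum over all such walks. By (R1) and (R2), the paths through a given edge have total weight at most $1$, and so do the paths with a given pair of ends. Moreover, the paths containing three given vertices have total weight $O(1/N)$, and those containing two given vertices have total weight at most a constant $c_0$.

Form a hypergraph whose vertices are the edges of $H^{(N)}$, a marker for each pair of vertices of $T$, and $\Lambda$ tokens for each ordered pair of vertices of $H^{(N)}$. Each of the above paths gives rise to several hyperedges, among which its weight is divided equally. Such a hyperedge consists of the edges of the path, the marker of its pair of ends, and one token of $(u,w)$ for each end $u$ and each inner vertex $w$. The size of the hyperedges is bounded independently of $\Lambda$ and $N$.

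Each token lies in hyperedges of total weight at most $c_0/\Lambda$. Any two other elements of a hyperedge involve at least three vertices of $H^{(N)}$, so they lie together in hyperedges of total weight $O(1/N)$. Hence, for large $\Lambda$ and then large $N$, Theorem~\ref{kahn} applies with $\eta=1/(2t^2)$. By (R3), the resulting matching and the paths of length one together form the required linkage.
\end{proof}

A linkage that joins almost all pairs can be completed at little cost.

\begin{lemma}\label{complete}
Let $0<\gamma<1/100$, let $\Lambda$ be given, and let $\tau$ be sufficiently large. If a set $T$ of $\tau$ vertices of a graph $G$ has a $\Lambda$-linkage that joins all but at most $\gamma\tau^2$ of its pairs, then $G$ contains an odd immersion of a clique on at least $(1-8\sqrt\gamma)\tau$ vertices.
\end{lemma}

\begin{proof}
Call a pair \emph{open} if it is not joined, and write $P_{uv}$ for the path of a joined pair. Discard the at most $2\sqrt\gamma\,\tau$ vertices of $T$ that lie in more than $\sqrt\gamma\,\tau$ open pairs. Split the rest into a set $Y$ of size $\lceil5\sqrt\gamma\,\tau\rceil$ and a set $M$, which will be the set of branch vertices.

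Joined pairs in $M$ keep their paths. We treat the open pairs $uv$ in $M$ one at a time, and join each of them by the union of three unused paths $P_{uy},P_{yy'},P_{y'v}$ with $y,y'\in Y$. There are at least $3\sqrt\gamma\,\tau$ vertices $y\in Y$ for which $P_{uy}$ exists and is unused, and the same holds at $v$. This gives at least $9\gamma\tau^2$ ordered pairs $(y,y')$. For at most $4\gamma\tau^2$ of them, $yy'$ is open or $P_{yy'}$ has been used.

It remains to see that the three paths fail to form a path for only $O(\tau)$ pairs $(y,y')$, where the constant depends on $\Lambda$. At most $\Lambda$ choices of $y$ put $v$ on $P_{uy}$. For each other $y$, only $O(1)$ choices of $y'$ have $y'$ on $P_{uy}$, or an inner vertex of $P_{yy'}$ or $P_{y'v}$ on $P_{uy}$, or $v$ on $P_{yy'}$. Finally, for each $y'$, only $O(1)$ choices of $y$ put an inner vertex of $P_{yy'}$ on $P_{y'v}$. So a suitable pair exists, and the new path is odd.
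\end{proof}

\section{Tight sets and their smallest transversals}\label{seccuts}

A \emph{tight colouring} of a graph $H$ is a partition of $V(H)$ into independent sets, its \emph{classes}, together with a function $z\colon V(H)\to[0,1]$ such that every independent set $I$ has $z(I)\le1$ and every class has $z(I)=1$. Here $z(I)=\sum_{v\in I}z(v)$. Any independent set $I$ with $z(I)=1$ is called \emph{tight}, whether or not it is a class.

Throughout this section, $H$ is a graph with $\alpha(H)\le3$ and a tight colouring with $k$ classes. We fix a smallest set $S$ of vertices that meets every tight set. A class is \emph{light} if it has exactly one vertex in $S$, and \emph{heavy} otherwise. So each heavy class is a \emph{heavy pair} or a \emph{heavy triple}, according to its size. Let $a$ be the number of heavy classes and $p$ the number of heavy pairs. Then $|S|\ge k+a$.

\subsection{Consequences of minimality}

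Let $J$ be a class. For $y\notin J$ we write $J(y)=N(y)\cap J$, and we call $y$ \emph{private} to $b\in J$ if $J(y)=\{b\}$.

\begin{lemma}\label{basic}
Let $J$ be a class and let $b\in J$.
\begin{enumerate}[(a)]
\item Every vertex of $S$ has positive weight.
\item If $z(b)>0$, then $b$ has a neighbour in every class $I\ne J$, and
\[
\sum_{I\ne J}\bigl(|N(b)\cap I|-1\bigr)\ge a .
\]
\item If $y$ is private to $b$, then $z(y)\le z(b)$. If $|J|=\alpha(H)$, then each class contains at most one vertex that is private to $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tight set remains tight when its vertices of weight zero are removed. So the vertices of $S$ of positive weight already meet every tight set, which gives (a).

If $z(b)>0$, then $N(b)\cup\{b\}$ meets every tight set, as otherwise $b$ could be added to that set. Hence $|N(b)|+1\ge|S|\ge k+a$, and (b) follows.

For (c), observe that any independent set of vertices private to $b$ can replace $b$ in $J$.
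\end{proof}

The next lemma shows that the branch vertex of a light class can reach all of $S$.

\begin{lemma}\label{fan}
Let $J$ be a light class with $J\cap S=\{v\}$. There are paths from $v$ to all vertices of $S\setminus\{v\}$, one to each, that alternate between $J$ and $V(H)\setminus J$, are pairwise disjoint outside $J$, and have no inner vertex in $S$.
\end{lemma}

\begin{proof}
Let $B$ be the bipartite graph formed by the edges of $H$ that meet $J$. Suppose that $Z\subseteq V(H)\setminus J$ meets every path in $B$ from $v$ to $S\setminus\{v\}$. We show that $Z\cup\{v\}$ meets every tight set $I$.

Assume that $v\notin I$, and let $C$ be the vertex set of the component of $H[I\triangle J]$ containing $v$. The sets $J\triangle C$ and $I\triangle C$ are independent and their weights add up to $2$, so both are tight. In particular, $J\triangle C$ meets $S$. As $J\cap S=\{v\}\subseteq C$, it does so in a vertex of $I\cap C$. A path in $H[C]$ from $v$ to this vertex is a path of $B$, and all its vertices outside $J$ lie in $I$. So $I$ meets $Z$.

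The minimality of $S$ now gives $|Z|\ge|S|-1$. By Menger's theorem~\cite{M}, with unlimited capacity at the vertices of $J$, there are $|S|-1$ paths in $B$ from $v$ to $S\setminus\{v\}$ that are disjoint outside $J$. Every vertex of $S\setminus\{v\}$ is an end of one of them, and hence an inner vertex of none.
\end{proof}

\subsection{Constructing a routing}

The rest of this section is devoted to the following lemma.

\begin{lemma}\label{main}
Let $\xi\in\{\frac13,\frac12\}$, with $\xi=\frac13$ if there is a heavy triple. Suppose that the two vertices of each heavy pair have at least $\frac{\xi}{2-3\xi}\,p$ common neighbours. Then $H$ has a routing of order $k-(1-2\xi)p$.
\end{lemma}

We define $x$ as follows:
\begin{itemize}\itemsep -2pt
\item $x=1$ on the vertex of $S$ in each light class;
\item $x=\frac12$ on two arbitrarily chosen vertices of $S$ in each heavy triple;
\item $x=\xi$ on both vertices of each heavy pair.
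\end{itemize}
These vertices are called \emph{active}, and $x=0$ on all others. Then $t=\sum_vx(v)=k-(1-2\xi)p$.

Order the three kinds of classes as listed above. For distinct classes $J,I$, let $\theta(J,I)$ be $1$, $\frac12$ or $0$ according to whether the kind of $J$ precedes, equals or follows the kind of $I$. The \emph{task} of $J$ is to provide walks of total weight $\theta(J,I)x(u)x(y)$ from $u^+$ to $y^+$, for every active $u\in J$ and every active $y$ in another class $I$.

If all classes perform their tasks, then (R2) holds. So does (R3), because $x(J)\le1$ for each class $J$ and hence $\sum_{\{J,I\}}x(J)x(I)\ge(t^2-t)/2$. The walks provided by $J$ will alternate between cells of $J$ and other cells. Thus they are odd, and an edge between cells of $J$ and $I$ is used only by $J$ and $I$. It remains to perform the tasks without violating (R1).

A light class $J$ uses the paths of Lemma~\ref{fan}. The path to an active vertex $y\in I$ receives weight $\theta(J,I)x(y)\le\frac12$ and ends in $y^+$. If $I$ is heavy, we call the last edge of this path \emph{reserved}. The vertices of this path other than $y$ have only one cell each, and the paths are edge-disjoint. We therefore have the following.
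\begin{enumerate}[(L1)]
\item If $y$ is an active vertex of a heavy class, then exactly one edge $by$ with $b\in J$ is reserved. The class $J$ fills the edge $by^+$ to capacity and uses no other edge at $y^+$ or $y^-$.
\item On every edge not incident with a cell of such a vertex $y$, the class $J$ uses at most half of the capacity.
\end{enumerate}

Next we deal with heavy triples. The difficulty is that their branch cells have lost all reserved edges.

\begin{lemma}\label{triple}
A heavy triple $J$ can perform its task using at most half of the capacity of each edge, with the following modifications.
\begin{enumerate}[(T1)]
\item It may use the full capacity of edges to branch cells of heavy pairs.
\item For active $u\in J$ and $y$ in a light class, it may use the full capacity of $u^-y$, but it does not use $u^+y$ if $uy$ is reserved.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\xi=\frac13$. Let $y$ be the inactive vertex of a heavy triple $I\ne J$. Call $y$ \emph{narrow} if $|J(y)|=2$, some active $y'\in I$ has $J(y')=J(y)$, and the third vertex of $I$ is adjacent to the vertex of $J\setminus J(y)$. For $y\notin J$ put
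\[
c(y)=\begin{cases}
\frac13&\text{if $y$ lies in a heavy pair,}\\
\frac14&\text{if $y$ lies in a heavy triple and is active or narrow,}\\
\frac12&\text{otherwise.}
\end{cases}
\]
Let $y^*$ be $y^-$ if this cell exists, and $y^+$ otherwise. Then $c(y)\le m(y^*)/2$, and $c(y)=m(y^*)/4$ if $y$ is narrow. For an active vertex $y$ of a heavy class $I\ne J$, put $d(y)=\theta(J,I)x(y)$. This is $\frac14$ in a triple and $\frac13$ in a pair.

Fix an active vertex $s\in J$, and write $J=\{s,f,g\}$. We shall send $d(y)$ units of flow from $s^+$ to each such $y^+$, and multiply the flow by $x(s)=\frac12$ at the end. If $y$ is adjacent to $s$, we use the edge $s^+y^+$. The remaining vertices $y$ are called \emph{targets}. By Lemma~\ref{basic}(a,b), each target is adjacent to $f$ or $g$.

Consider the following network. It has four \emph{hubs} $s^+,s^-,f^-,g^-$ of unlimited capacity, and for each $y\notin J$ a \emph{relay} $y^*$ with vertex capacity $c(y)$. The relay $y^*$ is joined
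\begin{itemize}\itemsep -2pt
\item to $f^-$ if $f\in J(y)$, and to $g^-$ if $g\in J(y)$;
\item to $s^+$ if $s\in J(y)$ and $sy$ is not reserved;
\item to $s^-$ if $s\in J(y)$ and $y$ is narrow, private to $s$, or in a light class.
\end{itemize}
For each target $y$, the cell $y^+$ is a sink with demand $d(y)$. It can be entered from $f^-$ if $f\in J(y)$, and from $g^-$ if $g\in J(y)$. Note that every neighbour of $s$ is joined to $s^+$ or $s^-$.

Let $A$ be a set of hubs containing $s^+$. Say that a vertex \emph{crosses} if its relay is joined to a hub in $A$ and to a hub outside $A$. Say that a target is \emph{stranded} if its sink cannot be entered from $A$. For a class $I\ne J$ let
\[
\sigma(I)=\sum_{y\in I\text{ crosses}}c(y)-\sum_{y\in I\text{ stranded}}d(y).
\]
By the max-flow min-cut theorem, the desired flow exists if $\sum_{I\ne J}\sigma(I)\ge0$ for every such $A$.

We may assume that some target is stranded, so $A$ misses $f^-$ or $g^-$. We will choose $b\in J$ with $z(b)>0$ and show, for $n_I=|N(b)\cap I|\ge1$, that
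\begin{equation}\label{local}
\sigma(I)\ge\frac{n_I-1}2\ \text{ if $I$ is light,}\qquad
\sigma(I)\ge\frac{n_I-2}2\ \text{ if $I$ is heavy.}
\end{equation}
This suffices, by Lemma~\ref{basic}(b). The demands in any one class add up to at most $\frac12$ over the non-neighbours of $s$, since a heavy pair contains a neighbour of $s$. So \eqref{local} always holds for heavy $I$ with $n_I=1$. Up to exchanging $f$ and $g$, there are three cases.

\medskip\noindent\emph{Case 1: $A=\{s^+\}$ or $A=\{s^+,s^-\}$.}
Take $b=s$. If $A=\{s^+\}$, then a neighbour $y$ of $s$ crosses unless $sy$ is reserved. If $A=\{s^+,s^-\}$, then it crosses unless it is private to $s$. By (L1) and Lemma~\ref{basic}(c), at least $n_I-1$ vertices of $I$ cross. This settles light classes. If $I$ is heavy and $n_I=|I|$, then $I$ has no target and $\sigma(I)\ge(n_I-1)/4\ge(n_I-2)/2$. If $I$ is a heavy triple and $n_I=2$, then $\sigma(I)\ge\frac14-\frac14=0$.

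\medskip\noindent\emph{Case 2: $A=\{s^+,s^-,g^-\}$.}
Every stranded target is private to $f$. By Lemma~\ref{basic}(a,c), we have $z(f)>0$, and each class has at most one stranded target. Take $b=f$. All neighbours of $f$ that are not private to $f$ cross, so at least $n_I-1$ vertices of $I$ cross. As in Case~1, this settles light classes and heavy classes without a stranded target.

Let $w\in I$ be stranded. If $n_I=2$, then the other neighbour $y$ of $f$ in $I$ crosses, and $c(y)\ge d(w)$. If $n_I=3$, then both vertices of $I\setminus\{w\}$ cross and are adjacent to $f$. The inactive one is not narrow, because $J(w)=\{f\}$. So $\sigma(I)=\frac14+\frac12-\frac14=\frac12$.

\medskip\noindent\emph{Case 3: $A=\{s^+,g^-\}$.}
Again the stranded targets are private to $f$, there is at most one in each class, and $z(f)>0$. Take $b=s$. In a light class, every neighbour $y$ of $s$ crosses unless $sy$ is reserved, which gives \eqref{local}. In a heavy class, a neighbour $y$ of $s$ crosses unless $J(y)=\{s,g\}$ and $y$ is not narrow.

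Let $I$ be heavy with $n_I=2$. We may assume that it contains a stranded target $w$, so $I$ is a triple. Its other two vertices are adjacent to $s$, and exactly one of them is active. If neither crossed, both would have the neighbourhood $\{s,g\}$ in $J$. But then the inactive one would be narrow and would cross. So $\sigma(I)\ge\frac14-\frac14=0$.

Finally, let $n_I=3$. Then $I$ has no target, and we are done if two of its vertices cross. By Lemma~\ref{basic}(b), some $y\in I$ is adjacent to $f$, and $y$ crosses. Suppose that it is the only vertex of $I$ to do so. Then the other two vertices have the neighbourhood $\{s,g\}$ in $J$ and are not narrow, so both are active. Hence $y$ is inactive and not narrow, and $\sigma(I)=c(y)=\frac12$.

\medskip
So the flow exists. Decompose it into paths and multiply their weights by $\frac12$. Doing this for both active vertices of $J$ performs the task of $J$.

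Let us bound the loads. Each of the two flows puts load at most $c(y)/2$ on an edge at the relay $y^*$, and at most $d(y)/2$ on an edge by which it ends in $y^+$. Edges at the inactive vertex of $J$, whose mass is $1$, may be used by both flows. Now let $u\in J$ be active, so that both its cells have mass $\frac12$. Edges at $u^+$ are used only by the flow from $u^+$. That flow enters no sink from $u^-$, and it uses an edge $u^-y^*$ only if $y$ is narrow, private to $u$, or in a light class. If $y$ is private to $u$, then the other flow cannot pass through $y^*$.

Thus for every cell $C$ of $J$, the load on $Cy^*$ is at most $m(C)m(y^*)/2$, unless $C=u^-$ and $y$ lies in a light class. In that case it is at most $\frac12$, which is the capacity. If $y$ is an active vertex of a heavy class, then the load on $Cy^+$ is at most $m(C)d(y)$. This is half of the capacity for triples and the full capacity for pairs.
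\end{proof}

Heavy pairs only have to reach other heavy pairs.

\begin{lemma}\label{pair}
The heavy pairs can perform their tasks so that \emph{(R1)} holds on all edges between heavy pairs. Of the other edges, a heavy pair uses only those at its two non-branch cells, and it uses at most half of their capacity.
\end{lemma}

\begin{proof}
Put $\kappa=1-\frac32\xi$, and note that $\kappa\ge\xi/2$. Let $J=\{s,f\}$ be a heavy pair and let $D=N(s)\cap N(f)$. By the hypothesis of Lemma~\ref{main}, we have $\kappa|D|\ge p\xi/2$. We send $\xi/2$ units from $s^+$ to $y^+$ for each vertex $y$ of another heavy pair, and multiply by $\xi$ at the end. Then we do the same with $s$ and $f$ exchanged.

If $y$ is adjacent to $s$, we use the edge $s^+y^+$. Otherwise, by Lemma~\ref{basic}(a,b), the vertex $y$ is adjacent to $f$, and the other vertex $y'$ of its class is adjacent to $s$. In particular, there are fewer than $p$ such vertices $y$. Distribute their demands over $D$ so that each vertex of $D$ receives at most $\kappa$. We do this by first assigning the whole demand of $y$ to $y'$ whenever $y'\in D$, and then distributing the rest arbitrarily.

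Consider the part of the demand of $y$ that is assigned to $w\in D$. If $w$ lies in a heavy pair, we send it along
\[
s^+,\ w^-,\ f^-,\ y^+ .
\]
Otherwise $y'\notin D$, so $y'$ is private to $s$. We then send it along the walks
\[
s^+,\ (y')^-,\ s^-,\ C,\ f^-,\ y^+ ,
\]
dividing it among the cells $C$ of $w$ in proportion to their masses.

Let $u\in J$. If $C$ is a cell outside the heavy pairs, then $J$ does not use $u^+C$, and its load on $u^-C$ is at most $2\xi\kappa\,m(C)$. For both values of $\xi$ we have $2\xi\kappa=(1-\xi)/2$, so this is half of the capacity.

Now let $w$ be a neighbour of $u$ in another heavy pair. The load of $J$ is at most $\xi^2/2$ on each of $u^+w^+$ and $u^-w^+$, and at most $\xi\kappa$ on $u^+w^-$. It is also at most $\xi\kappa$ on $u^-w^-$. Indeed, if $w\in D$, then only the flow from the other vertex of $J$ uses this edge, and if $w\notin D$, then only the flow from $u^+$ does. Adding the loads of the class of $w$, we obtain at most
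\[
\xi^2,\qquad \xi\kappa+\xi^2/2=\xi(1-\xi),\qquad 2\xi\kappa\le(1-\xi)^2
\]
on an edge with two, one or no branch cells as ends, respectively. The right-hand sides are the capacities of these edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Let the classes perform their tasks as described above. We check (R1).

On an edge between two light classes or between two heavy triples, each class uses at most half of the capacity. Edges between heavy pairs are covered by Lemma~\ref{pair}. On an edge between a heavy triple and a heavy pair, either the end in the pair is a branch cell and only the triple uses the edge, or each class uses at most half.

Finally, consider an edge $by$ of $H$ with $b$ in a light class and $y$ in a heavy class. If $y$ is inactive, then each class uses at most half of the capacity. If $y$ is active, then by (L1), (T2) and Lemma~\ref{pair}, each of $by^+$ and $by^-$ is used by at most one of the two classes.
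\end{proof}

\section{The proof of Theorems~\ref{three} and~\ref{two}}\label{secproof}

We first show that the hypothesis of Lemma~\ref{main} can always be arranged.

\begin{theorem}\label{frac}
Let $R$ be a graph with $\alpha(R)\le3$. Put $\lambda(R)=\chi_f(R)$ if $\alpha(R)\le2$, and $\lambda(R)=|V(R)|/3$ otherwise. Then for some $q$, the graph $R^{(q)}$ has a routing of order at least $q\lambda(R)$.
\end{theorem}

\begin{proof}
Take a rational optimal fractional colouring of $R$ that covers each vertex with total weight exactly $1$, and let $q$ be a common denominator of its weights. It yields a partition of $H=R^{(q)}$ into $k=q\chi_f(R)$ independent sets. By linear programming duality, $R$ has nonnegative vertex weights of sum $\chi_f(R)$ under which every independent set has weight at most $1$. Give each vertex of $H$ the weight $z$ of its original. Then $z(V(H))=k$, so every class has weight exactly $1$, and we have a tight colouring of $H$. We use the notation of Section~\ref{seccuts}.

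Suppose first that $\alpha(R)\le2$, and let $\{s,f\}$ be a heavy pair. By Lemma~\ref{basic}(c), in each other class all but at most one of the neighbours of $s$ are adjacent to $f$. So by Lemma~\ref{basic}(a,b), the vertices $s$ and $f$ have at least $a=p$ common neighbours. Lemma~\ref{main} with $\xi=\frac12$ gives a routing of order $k$.

Now let $\alpha(R)=3$. Counting the vertices class by class gives $|V(H)|\le3k-p$, and so
\begin{equation}\label{slack}
k-p/3\ \ge\ |V(H)|/3\ =\ q\lambda(R).
\end{equation}
If the vertices of every heavy pair have at least $p/3$ common neighbours, then Lemma~\ref{main} with $\xi=\frac13$ finishes the proof.

So assume that some heavy pair $\{s,f\}$ has a set $D$ of fewer than $p/3$ common neighbours. Let $X_s=V(H)\setminus(N(f)\cup\{f\})$ and $X_f=V(H)\setminus(N(s)\cup\{s\})$. The sets $X_s$, $X_f$ and $D$ cover $V(H)$, so
\[
z(X_s)+z(X_f)\ \ge\ k-|D|\ >\ k-p/3 .
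\]
Since $z(s)$ and $z(f)$ are positive and add up to $1$, we may assume that $z(X_s)/z(s)>k-p/3$.

Every independent set in $X_s$ can be extended by $f$. It therefore has at most two vertices and weight at most $z(s)$. So the graph $H'=H[X_s]$ satisfies $\alpha(H')\le2$ and, by~\eqref{slack}, $\chi_f(H')\ge z(X_s)/z(s)>q\lambda(R)$. By the first case, some blow-up $(H')^{(q')}$ has a routing of order at least $q'q\lambda(R)$. This blow-up is a subgraph of $R^{(qq')}$, and we extend $x$ by zero.
\end{proof}

To pass from arbitrary graphs to blow-ups, we use the regularity lemma of Szemer\'edi~\cite{Sz} and the accompanying embedding lemma; see~\cite{KS}.

\begin{lemma}\label{reg}
For every $\gamma>0$ there is an $r_0$ such that the following holds for every graph $G$ with $\alpha(G)\le3$ whose order $n$ is sufficiently large. There are a graph $R$ on $r$ vertices and an integer $\ell$ with $1/\gamma\le r\le r_0$, $r\ell\ge(1-\gamma)n$ and $\alpha(R)\le\alpha(G)$, and there is a copy of $R^{(\ell)}$ on a subset of $V(G)$, such that
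\begin{enumerate}[(i)]
\item all but at most $\gamma n^2$ edges of this copy are edges of $G$; and
\item if $\alpha(G)\le2$, then $\chi(G)\le\ell\chi_f(R)+\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be sufficiently small compared with $\gamma$. Take a $\rho$-regular partition of the complement $\overline G$ with clusters $V_1,\dots,V_r$ of size $\ell$, where $1/\rho\le r\le r_0$, and with an exceptional set of size at most $\rho n$. Let $R$ have vertex set $\{1,\dots,r\}$, with $i$ and $j$ \emph{non-adjacent} exactly if $(V_i,V_j)$ is $\rho$-regular of density at least $\gamma/2$ in $\overline G$.

By the embedding lemma, an independent set in $R$ of size at most four gives a clique of the same size in $\overline G$. Hence $\alpha(R)\le\alpha(G)$. The edges of $R^{(\ell)}$ missing from $G$ lie inside clusters, in irregular pairs, or in pairs of density less than $\gamma/2$ in $\overline G$. There are at most $(2\rho+\gamma/4)n^2$ of them, which proves (i).

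For (ii), take an optimal fractional colouring of $R$ that covers each vertex with total weight exactly $1$. Let $\mu_{ij}$ be the weight of the independent pair $ij$, so that $\chi_f(R)=r-\sum\mu_{ij}$. Greedily build a matching in $\overline G$ that has $\lfloor(1-\rho)\mu_{ij}\ell\rfloor$ edges between $V_i$ and $V_j$. Each cluster always retains at least $\rho\ell$ unmatched vertices, so regularity supplies the next edge. Using the edges of the matching as colour classes, we obtain
\[
\chi(G)\le n-(1-\rho)\ell\sum\mu_{ij}+r^2\le\ell\chi_f(R)+2\rho n+r^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{three} and~\ref{two}]
Let $\gamma<10^{-4}$ satisfy $74\sqrt\gamma<\varepsilon$. Let $G$ have $n$ vertices, with $n$ large and $\alpha(G)\le3$, and take $R$, $r$ and $\ell$ from Lemma~\ref{reg}. Note that $\lambda(R)\ge r/3$. By Theorem~\ref{frac}, some $H=R^{(q)}$ has a routing of order $t\ge q\lambda(R)\ge1/(3\gamma)$. There are only finitely many possibilities for $R$, so $q$ and all constants arising from Lemma~\ref{round} are bounded in terms of $\gamma$.

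Let $N$ be the largest multiple of $6$ with $qN\le\ell$. Then $H^{(N)}$ is a subgraph of $R^{(\ell)}$. Lemma~\ref{round} gives a set $T\subseteq V(G)$ with
\[
|T|=tN\ge\ell\lambda(R)-O(1)\ge n/4,
\]
and a $\Lambda$-linkage of $T$ in $R^{(\ell)}$ that misses at most $(t+1)N^2/2\le|T|^2/t\le3\gamma|T|^2$ pairs.

Delete all paths that use an edge not belonging to $G$. As the paths are edge-disjoint, at most $\gamma n^2\le16\gamma|T|^2$ of them are deleted. By Lemma~\ref{complete}, the graph $G$ contains an odd immersion of a clique on at least
\[
\bigl(1-8\sqrt{19\gamma}\bigr)|T|\ \ge\ \ell\lambda(R)-36\sqrt\gamma\,n
\]
vertices.

Since $\ell\lambda(R)\ge(1-\gamma)n/3$, this number is at least $(\frac13-\varepsilon)n$, which proves Theorem~\ref{three}. If $\alpha(G)\le2$, then $\ell\lambda(R)=\ell\chi_f(R)\ge\chi(G)-\gamma n$ and $n\le2\chi(G)$. So the number is at least $(1-74\sqrt\gamma)\chi(G)$, which proves Theorem~\ref{two}.
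\end{proof}

\end{document}
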